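# A short proof of the joint scaling limit of Baxter permutations and bipolar orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga and Maazoun proved that the walk encoding a uniform bipolar orientation, the walk of its dual and the associated Baxter permutation converge jointly, to a Brownian excursion and two explicit functions of it. We give a short proof of the full theorem. The main point is an elementary inequality: conditioning a walk of length $N$ to be an excursion costs at most a factor $C(N/k)^4$ for events that ignore its first and last $k$ steps. This replaces both the local limit theory for the conditioned walk and the delicate analysis of local times near the final time.

## 1. Introduction

### 1.1 The discrete objects

A *bipolar orientation* $m$ is a planar map with an acyclic orientation that has one source and one sink, both on the outer face. We draw its edges upwards and split the outer face into a left and a right face. Each inner face is bounded by two directed paths, its left and right *sides*.

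The dual $m^*$ has an edge crossing each edge of $m$ from right to left, and we identify these two edges. It is again a bipolar orientation, and $m^{**}$ is $m$ with all edges reversed. In particular, duality preserves the uniform law on bipolar orientations with $n$ edges.

The plane tree $T(m)$ is defined on the edges of $m$. The parent of an edge is the rightmost edge entering its tail, edges leaving the source have no parent, and siblings are ordered from left to right. Let $e_1,\dots,e_n$ be the depth-first order of $T(m)$. Define:

- the walk $W_k=(X_k,Y_k)$, where $X_k$ and $Y_k$ count the strict ancestors of $e_k$ in $T(m)$ and in $T(m^{**})$;
- the permutation $\sigma$, where $\sigma(k)$ is the rank of $e_k$ in the depth-first order of $T(m^*)$.

Put $N=n+1$ and $W_0=W_N=(0,0)$. To *rescale* a sequence $(a_k)_{0\le k\le N}$ means to interpolate $k/N\mapsto a_k/\sqrt{2N}$ linearly. (Using $n$ instead of $N$, as in [BM], gives the same limits.) Let $w(m)\in\mathcal C:=C([0,1],\mathbb R_{\ge0}^2)$ be the rescaled walk.

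A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. Permutons carry the weak topology. Let $\mu(m)$ be the permuton that spreads mass $1/n$ uniformly on each cell $(k,\sigma(k))$ of the $n\times n$ grid.

Finally, let $s(x,y)=(y(1-\cdot),x(1-\cdot))$ on $\mathcal C$, and let $R$ be the rotation of permutons induced by $(u,v)\mapsto(v,1-u)$.

### 1.2 Results used without proof

We use three results about the model. All of them predate [BM].

**(A)** [KMSW, §2.1–2.2] The depth-first order of $T(m^{**})$ is $e_n,\dots,e_1$. For each $1\le k<n$, one of the following holds.

- *Edge step:* $e_k$ is the rightmost edge entering a vertex and $e_{k+1}$ is the leftmost edge leaving it. Then $W_{k+1}-W_k=(1,-1)$.
- *Face step:* $e_k$ is the top edge of the left side of an inner face and $e_{k+1}$ is the bottom edge of its right side. If these sides have $a+1$ and $b+1$ edges, then $W_{k+1}-W_k=(-a,b)$.

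The map $m\mapsto(W_1,\dots,W_n)$ is a bijection onto the walks in $\mathbb Z_{\ge0}^2$ with such steps that go from the $y$-axis to the $x$-axis.

**(B)** [BBF], [CGHK] The map $m\mapsto\sigma$ is a bijection onto the Baxter permutations of size $n$. Their number is
$$\frac{2}{n(n+1)^2}\sum_{k=1}^n\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}.$$
This is at least $c\,8^nn^{-4}$, by Stirling's formula applied to the $\sqrt n$ central terms.

**(C)** [DuW, Theorem 4], [KMSW, §2.3] If $m_n$ is uniform with $n$ edges, then $w(m_n)$ converges in law to $\mathcal E$, the Brownian excursion of correlation $-1/2$ in the quadrant. (This is the invariance principle for the conditioned walk described in Section 3.)

Otherwise we use only textbook probability and stochastic calculus [RY], [S].

By (A), the edge $e_k$ has ranks $k$, $\sigma(k)$ and $N-k$ in $T(m)$, $T(m^*)$ and $T(m^{**})$. Hence
$$w(m^{**})=s(w(m)),\qquad \mu(m^*)=R(\mu(m)).\tag{1}$$

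### 1.3 The theorem

Let $B=(x,y)$ be a pair of standard Brownian motions with correlation $-1/2$. Consider the perturbed Tanaka equation
$$dz_t=\mathbf 1_{\{z_t>0\}}\,dy_t-\mathbf 1_{\{z_t\le0\}}\,dx_t,\qquad z_0=0.\tag{2}$$
It has a unique strong solution, as we reprove in Section 4. Let $\ell$ be its local time at zero, normalized by Tanaka's formula
$$\ell_t=z_t^+-\int_0^t\mathbf 1_{\{z>0\}}\,dz .$$

Since $(z,\ell)$ is continuous and adapted to $B$, we can write $(z_t,\ell_t)=F(t,B)$, where $F$ is Borel and $F(t,w)$ depends only on $w|_{[0,t]}$. (Choose $F$ at rational times and take upper limits from the left.) For a path $w$ and $0\le u\le t<1$, set
$$(z^u_t,\ell^u_t)(w)=F\big(t-u,\;w(u+\cdot)-w(u)\big).$$
Both processes are $0$ before time $u$. At time $1$, put $z^u_1=0$ and $\ell^u_1=\lim_{t\uparrow1}\ell^u_t$. Define
$$\varphi_w(u)=\operatorname{Leb}\{v<u:z^v_u<0\}+\operatorname{Leb}\{v>u:z^u_v\ge0\},\qquad \Phi(w)=(\mathrm{Id},\varphi_w)_*\operatorname{Leb}.$$
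Let $\rho(w)$ be the continuous function on $[0,1]$ such that
$$\rho(w)(\varphi_w(u))=\ell^u_1(w)\quad\text{for almost every }u,\tag{3}$$
and let $r(w)=\big(\rho(w),\ \rho(sw)(1-\cdot)\big)$.

These are the maps constructed in [BM], up to a normalizing constant discussed in Section 7.

**Theorem** ([BM, Theorem 1.10]). *The maps $r$ and $\Phi$ are measurable and well defined almost everywhere for the law of $\mathcal E$. They take values in $\mathcal C$ and in the permutons, respectively. If $m_n$ is a uniform bipolar orientation with $n$ edges, then*
$$\big(w(m_n),\,w(m_n^*),\,\mu(m_n)\big)\xrightarrow{\ d\ }\big(\mathcal E,\,r(\mathcal E),\,\Phi(\mathcal E)\big).$$
*Moreover $r(\mathcal E)$ has the law of $\mathcal E$, and almost everywhere for this law*
$$r^2=s,\qquad r^4=\mathrm{Id},\qquad \Phi\circ r=R\circ\Phi .$$

### 1.4 Previous work and what is new

Gwynne, Holden and Sun [GHS] proved joint convergence of the primal and dual walks for infinite bipolar triangulations, using imaginary geometry. To my knowledge, the only proof of the theorem above is that of [BM]; see also the thesis [Bo1]. Later work [Bo2], [BL] extends its method to permuton limits of other models.

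We keep three ideas of [BM]:

- the coalescent walks, which go back to [GHS] for triangulations;
- the fact that these are exactly random walks when $W$ is unconditioned;
- the identification of their limit through equation (2).

The rest of the proof is replaced as follows. No lemma of [BM] is assumed.

| In [BM] | Here |
|---|---|
| Induction on marked maps and planted forests | One token on a moving path (Lemma 1) |
| Local limit theorems in cones and the limiting density (Appendix A) | An elementary one-sided bound (Lemma 2) |
| Cited pathwise uniqueness theorem [P] | Two uses of Itô's formula (Lemma 3) |
| Borodin's invariance principle for local times | One explicit martingale (Lemma 4) |
| Tightness of local time at time 1, by passing between primal and dual trees with four small parameters (Lemma 5.11) | Lemma 2 and a geometric series, in (7) and (8) |
| Continuum total order, pattern sampling and a zero–one law | Bounded convergence (Section 6) |

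The main new step is the treatment of time 1. It also gives more: local times converge on all of $[0,1]$ for every fixed starting point, whereas [BM] obtain this for a uniformly random one.

Short proofs of uniqueness for (2) were already given in [FIKP] and [BBO]. We include one, based on Le Gall's local time criterion [LG], so that this step is not left to a citation. The Benjamini–Schramm limit in [BM] is a separate result and is not treated here.

Below, $c$ and $C$ are positive absolute constants that may change from line to line.

## 2. Reading the dual tree from the walk

Let $W$ be any walk with steps $(1,-1)$ and $(-a,b)$, where $a,b\ge0$. The *coalescent walk* $Z^i$ equals $0$ up to time $i$. For $k\ge i$, if $W_{k+1}-W_k=(1,-1)$ then $Z^i_{k+1}=Z^i_k-1$. If $W_{k+1}-W_k=(-a,b)$ then
$$Z^i_{k+1}=\begin{cases}Z^i_k+b&\text{if }Z^i_k>0,\\ b&\text{if }-a\le Z^i_k\le0,\\ Z^i_k+a&\text{if }Z^i_k<-a.\end{cases}\tag{4}$$
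Let $L^i_k=\#\{j: i\le j<k,\ Z^i_j=0\}$.

**Lemma 1.** *Let $W$ be the walk of $m$, and let $X^*$ be the first coordinate of the walk of $m^*$. For $1\le i\le k\le n$:*

*(a) $-X_k\le Z^i_k\le Y_k$;*

*(b) $\sigma(i)<\sigma(k)$ if and only if $Z^i_k<0$;*

*(c) $X^*_{\sigma(i)}=L^i_N-1$.*

*Proof.* In terms of $m$, the definition of $T^*=T(m^*)$ reads as follows. The parentless edges are those of the right boundary. The edges on the left side of an inner face are the children of the top edge of its right side. In both cases the order is from bottom to top.

Let $P_k$ be the path from source to sink through $e_k$ that follows rightmost incoming edges below $e_k$ and leftmost outgoing edges above it. Give its edges the *positions* $-X_k,\dots,Y_k$, so that $e_k$ has position $0$. The path $P_n$ is the right boundary.

At an edge step, $P_{k+1}=P_k$. At a face step, $P_k$ contains the whole left side of the face, because each edge of that side other than the top one is the rightmost edge entering its head. Symmetrically, $P_{k+1}$ contains the whole right side. Below and above the face the two paths follow the same rules. So $P_{k+1}$ is $P_k$ with the left side of the face replaced by its right side.

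Put a token on $e_i$ at time $i$. Whenever its edge is removed from the path, move the token to the parent of that edge in $T^*$, which is the top edge of the new side. The position of the token on $P_k$ obeys the recursion defining $Z^i_k$, so it equals $Z^i_k$. This proves (a).

The subtrees of $T^*$ rooted at the edges of $P_k$ are disjoint, and the depth-first order visits them from bottom to top. Indeed, this holds for $P_n$. Going from $P_{k+1}$ back to $P_k$ either changes nothing, or deletes $b$ edges and replaces one edge by its children in order. This preserves the property.

Now $e_i$ lies in the subtree of the token's edge. So $e_i$ precedes $e_k$ in $T^*$ if $Z^i_k<0$, and follows it if $Z^i_k>0$. If $Z^i_k=0$, then $e_i$ lies in the subtree of $e_k$, so $\sigma(i)\ge\sigma(k)$. This proves (b).

The token ends on $P_n$, so it visits exactly $e_i$ and its ancestors in $T^*$. It arrives on each of them at a position $\ge0$, and leaves it (or reaches time $n$) at a position $\le0$. In between, the position drops by at most one per step. So each of these edges carries the token at position $0$ at some time. This time is unique, since position $0$ at time $k$ is $e_k$. This proves (c). ∎

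## 3. The cost of conditioning

Under $\mathbf Q$, let $W$ be the walk started at $0$ with independent steps of law
$$\nu(1,-1)=\tfrac12,\qquad \nu(-a,b)=2^{-a-b-3}\quad(a,b\ge0).$$
Given a face step, $a$ and $b$ are independent and *geometric*. By this we always mean the law with mass $2^{-j-1}$ at $j\ge0$, which has mean $1$.

A step $(\xi,\eta)$ is centered, with $\mathbf E\xi^2=\mathbf E\eta^2=2$ and $\mathbf E\xi\eta=-1$. It has the same law as $(-\eta,-\xi)$. We use the standard bounds [S, §7]
$$\sup_p\mathbf Q(W_k=p)\le \frac Ck,\qquad \sup_j\big(\mathbf Q(X_k=j)+\mathbf Q(Y_k=j)\big)\le \frac C{\sqrt k}.\tag{5}$$

Let $A$ be the event that $W_0,\dots,W_N$ lie in the quadrant and $W_N=0$. By (A), the paths in $A$ are exactly the walks of bipolar orientations with $n$ edges. Since $\nu(\xi,\eta)=2^{\xi-\eta-3}$ on its support, each of them has probability $8^{-N}$.

So $\mathbf Q(\cdot\mid A)$ is the law of the walk of a uniform $m_n$, and $\mathbf Q(A)\ge cN^{-4}$ by (B). For functions of the walk, $\mathbf E$ denotes the conditioned expectation and $\mathbf E_{\mathbf Q}$ the unconditioned one.

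**Lemma 2.** *Let $1\le k\le N/2$, and let $H\ge0$ be a function of the steps $W_j-W_{j-1}$ with $k<j\le N-k$. Then*
$$\mathbf E[H]\le C\,(N/k)^4\,\mathbf E_{\mathbf Q}[H].$$

*Proof.* Let $\tau$ be the exit time from the quadrant and $q_k=\mathbf Q(\tau>k)$. We first show that $q_k\le C(k+1)^{-3/2}$. Sharp asymptotics are known [DeW], [BFR], but this bound has a direct proof.

Let $V(x,y)=\alpha\beta(\alpha+\beta)$, where $\alpha=x+2$ and $\beta=y+1$. The mean change of $V$ in one step is
$$\beta(\mathbf E\xi^2+2\mathbf E\xi\eta)+\alpha(\mathbf E\eta^2+2\mathbf E\xi\eta)+\mathbf E[\xi\eta(\xi+\eta)]=0,$$
so $V(W_k)$ is a $\mathbf Q$-martingale.

If the walk exits by an edge step, then $\beta=0$. If it exits by a face step, then $\beta>0$ and $\alpha=1-G$. By lack of memory, $G$ is geometric and independent of $\tau$ and $\beta$. So $\alpha$ is centered, and $V=\alpha^2\beta+\alpha\beta^2$ has nonnegative conditional mean. Optional stopping therefore gives
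$$\mathbf E_{\mathbf Q}[V(W_k);\tau>k]\le V(0,0)=6.$$

Fix $\delta>0$. On $\{\tau>2k\}$, either $V(W_{2k})\ge\delta^3k^{3/2}$, or one coordinate of $W_{2k}$ lies in $[0,\delta\sqrt k-1]$. Use Markov's inequality in the first case. In the second, condition on the first $k$ steps and use (5). This gives
$$q_{2k}\le6\delta^{-3}k^{-3/2}+C\delta\,q_k .$$
Choose $\delta$ with $C\delta=1/4$. Since $2^{3/2}/4<1$, the sequence $k^{3/2}q_k$ is bounded along powers of two. As $q_k$ is nonincreasing, the bound on $q_k$ follows.

Now let $h=\lfloor k/2\rfloor$. The event $A$ implies three things:

1. The walk stays in the quadrant for its first $h$ steps.
2. The walk $(Y_{N-j}-Y_N,\,X_{N-j}-X_N)_{j\le h}$, which also has step law $\nu$, stays in the quadrant.
3. $W_N=0$.

The first two events and $H$ depend on disjoint sets of steps, none of which includes the steps numbered $h+1,\dots,k$. Given all the other steps, the third event has probability at most $C/k$, by (5). Thus
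$$\mathbf E_{\mathbf Q}[H;A]\le Ck^{-1}q_h^2\,\mathbf E_{\mathbf Q}[H]\le Ck^{-4}\,\mathbf E_{\mathbf Q}[H].$$
Divide by $\mathbf Q(A)\ge cN^{-4}$. ∎

## 4. The unconditioned walk

**Lemma 3.** *Two solutions $z,z'$ of (2), in the same filtration and with the same Brownian motion, coincide.*

*Proof.* Let $U=(z,z')$ and $D=z-z'$. Let $J_t$ be the indicator that exactly one of $z_t,z'_t$ is positive. As $x+y$ is a standard Brownian motion, $d\langle D\rangle_t=J_t\,dt$. When $J=1$, we have $0<|U|\le|D|$, and the diffusion matrix of $U$ is
$$\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}\ge\tfrac12I.$$

The function $\psi(p)=\sqrt{\varepsilon^2+|p|^2}$ on $\mathbb R^2$ is convex, has bounded gradient, and satisfies $\Delta\psi\ge1/\psi$. Itô's formula gives
$$\frac14\,\mathbf E\int_0^t\frac{J_v\,dv}{\psi(U_v)}\le\mathbf E\psi(U_t)-\varepsilon\le\mathbf E|U_t|\le\sqrt{2t}.$$
Letting $\varepsilon\downarrow0$ yields $\mathbf E\int_0^tJ_v/|D_v|\,dv<\infty$, where $0/0=0$.

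By Itô's formula again,
$$\mathbf E\sqrt{\varepsilon^2+D_t^2}=\varepsilon+\frac12\,\mathbf E\int_0^t\frac{\varepsilon^2J_v\,dv}{(\varepsilon^2+D_v^2)^{3/2}} .$$
The integrand is at most $J_v/|D_v|$ and tends to $0$ as $\varepsilon\downarrow0$. Dominated convergence gives $\mathbf E|D_t|=0$. ∎

For $u\in[0,1)$ and $i=\lceil nu\rceil$, let $w_n$, $z^u_n$ and $\ell^u_n$ be the rescalings of $W$, $Z^i$ and $L^i$.

**Lemma 4.** *Equation (2) has a unique strong solution. Under $\mathbf Q$, for $0\le u<t<1$,*
$$(w_n,z^u_n,\ell^u_n)\xrightarrow{\ d\ }(B,z^u(B),\ell^u(B))\quad\text{in }C([0,t],\mathbb R^4).$$
*Moreover, for all $i,j,k\ge0$,*
$$\mathbf E_{\mathbf Q}\big[(L^i_{j+k}-L^i_j)^{16}\big]\le Ck^8.\tag{6}$$

*Proof.* Drop the superscript $i$. After time $i$, each step of $Z$ has the law of $\eta$, conditionally on the past of $W$. This is clear when $Z_k>0$. When $Z_k=-d\le0$, a face step increases $Z$ by $a$ if $a<d$, and by $d+b$ otherwise. By lack of memory, this increase is again geometric.

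Let $f(j)=(j-1)\mathbf 1_{\{j\ge0\}}$ for $j\in\mathbb Z$. Then
$$\mathbf Ef(j+\eta)-f(j)=\mathbf 1_{\{j=0\}}.$$
For $j\ge1$, this holds because $j+\eta\ge0$ and $\eta$ is centered. For $j\le0$, the variable $j+\eta$ conditioned to be nonnegative is geometric, so $\mathbf Ef(j+\eta)=0$. It follows that
$$M_k=f(Z_k)-L_k$$
is a martingale. Also, $f$ is $1$-Lipschitz and $|f(j)-j^+|\le1$.

The steps of the four martingales $X,Y,Z,M$ are bounded in $L^{16}$. By Burkholder's inequality, their increments over $k$ steps have $L^{16}$ norm at most $C\sqrt k$. Since $L=f(Z)-M$, this proves (6). By Kolmogorov's criterion, it also makes the four rescaled martingales tight.

Let $(x,y,z,M')$ be a subsequential limit. By uniform integrability it is a continuous martingale in its own filtration. By the theorems of Donsker and Lévy, in this filtration $B=(x,y)$ is a Brownian motion of correlation $-1/2$, and $z$ is a standard Brownian motion started at time $u$.

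By the recursion for $Z$, the process $Z-Y$ is constant while $Z$ stays positive, and $Z+X$ is constant while $Z$ stays negative. Hence $z-y$ is locally constant on $\{z>0\}$, and $z+x$ is locally constant on $\{z<0\}$. The zeros of $z$ after time $u$ have Lebesgue measure zero, and $d\langle z+x\rangle_t\le4\,dt$. Therefore the martingale
$$\int_u^\cdot\mathbf 1_{\{z>0\}}\,d(z-y)+\int_u^\cdot\mathbf 1_{\{z\le0\}}\,d(z+x)$$
has zero quadratic variation, and so vanishes. This says that $z$ solves (2) from time $u$.

The case $u=0$ gives weak existence. Lemma 3 and the Yamada–Watanabe theorem [RY, Theorem IX.1.7] then give a unique strong solution, so $z=z^u(B)$ on $[0,t]$.

Finally, $\ell^u_n$ converges jointly to $z^+-M'$, which is therefore continuous and nondecreasing, and starts at $0$. By uniqueness of the semimartingale decomposition of $z^+$, it equals $\ell^u(B)$. All subsequential limits thus have the stated law. ∎

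## 5. The conditioned walk

In this section and the next, we assume:

**(∗)** The uniform orientations $m_n$ are defined on one probability space, and $w_n=w(m_n)\to\mathcal E$ in probability.

Such a coupling exists by (C) and Skorokhod's representation theorem, because $w_n$ determines $m_n$. We write $z^u,\ell^u,\varphi$ for $z^u(\mathcal E),\ell^u(\mathcal E),\varphi_{\mathcal E}$.

**Proposition 5.** *Assume (∗) and fix $u\in(0,1)$. Then $z^u$ and $\ell^u$ are almost surely finite and continuous on $[0,1]$, and*
$$(z^u_n,\ell^u_n)\to(z^u,\ell^u)\quad\text{uniformly on }[0,1],\text{ in probability.}$$
*For each $t\in(u,1)$, almost surely $z^u_t\ne0$.*

*Proof.* **Up to a time $t\in(u,1)$.** Let $\theta w=(w(v)-w(u))_{u\le v\le t}$. Let $\Gamma_n$ be the restriction of $(z^u_n,\ell^u_n)$ to $[0,t]$. The restriction of $(z^u,\ell^u)(w)$ to $[0,t]$ is a function $\Gamma(\theta w)$ of $\theta w$.

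Apply Lemma 2 with $k$ a small fixed fraction of $N$. For large $n$, the law of $(\theta w_n,\Gamma_n)$ is then at most $K=K(u,t)$ times its law under $\mathbf Q$. In the limit, the law of $\theta\mathcal E$ is at most $K$ times that of $\theta B$. So $\Gamma(\theta\mathcal E)$ is almost surely continuous, does not depend on the version of $F$, and satisfies $z^u_t\neq0$.

Let $d$ be the uniform distance truncated at $1$, and fix $\delta>0$. A Borel map from a Polish space to a separable Banach space can be approximated in probability by continuous maps. So there is a continuous map $\widetilde\Gamma$ with $\mathbf E\,d(\Gamma(\theta B),\widetilde\Gamma(\theta B))<\delta$. Then
$$\mathbf E\,d(\Gamma_n,\Gamma(\theta\mathcal E))\le K\,\mathbf E_{\mathbf Q}\,d(\Gamma_n,\widetilde\Gamma(\theta w_n))+\mathbf E\,d(\widetilde\Gamma(\theta w_n),\widetilde\Gamma(\theta\mathcal E))+K\delta .$$
By Lemma 4, the first term has a limit that is at most $K\delta$. The second tends to $0$ by (∗). Since $\delta$ is arbitrary, we have convergence on $[0,t]$.

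**Near time 1.** Let $0<\varepsilon\le\frac12\min(u,1-u)$ and $1\le k\le\varepsilon N$. Then $k\le i=\lceil nu\rceil$, so $\Delta_k=L^i_{N-k}-L^i_{N-2k}$ does not depend on the first or last $k$ steps. By Lemma 2 and (6),
$$\mathbf E\Delta_k\le(\mathbf E\Delta_k^{16})^{1/16}\le C\big((N/k)^4k^8\big)^{1/16}=C(Nk)^{1/4}.\tag{7}$$
Sum this over the powers of two $k\le\varepsilon N$, and use $L^i_N-L^i_{N-1}\le1$:
$$\mathbf E\big[\ell^u_n(1)-\ell^u_n(1-\varepsilon)\big]\le C\varepsilon^{1/4}+N^{-1/2}.\tag{8}$$

By Fatou's lemma, $\mathbf E[\ell^u_t-\ell^u_{1-\varepsilon}]\le C\varepsilon^{1/4}$ for $1-\varepsilon<t<1$. By monotone convergence, the same holds for $t=1$. So $\ell^u_1$ is finite. As $\ell^u_n$ and $\ell^u$ are nondecreasing, these bounds extend the uniform convergence to $[0,1]$.

The last step of $W$ is $(-X_n,0)$, so Lemma 1(a) and (4) give $Z^i_N=0$. Lemma 1(a) then gives $|z^u_n|\le|w_n|$ on $[0,1]$, and hence $|z^u|\le|\mathcal E|$. Since $\mathcal E(1)=0$, the process $z^u$ is continuous at $1$, and the convergence of $z^u_n$ also extends to $[0,1]$. ∎

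## 6. Proof of the theorem

We show that under (∗),
$$\mu(m_n)\to\Phi(\mathcal E)\quad\text{and}\quad w(m_n^*)\to r(\mathcal E)\qquad\text{in probability.}\tag{9}$$
This implies the joint convergence in law.

**The permuton.** Let $\sigma_n$ be the permutation of $m_n$, and put
$$\varphi_n(u)=\frac{\sigma_n(\lceil nu\rceil)}N=\frac nN\int_0^1\mathbf 1\{\sigma_n(\lceil nv\rceil)\le\sigma_n(\lceil nu\rceil)\}\,dv .$$
Fix distinct $u,v\in(0,1)$. By Lemma 1(b) and Proposition 5, the integrand converges in probability to $\mathbf 1\{z^v_u<0\}$ if $v<u$, and to $\mathbf 1\{z^u_v\ge0\}$ if $v>u$. Here we use that the limiting value of $z$ is almost surely nonzero. By Fubini's theorem and bounded convergence, $\varphi_n(u)\to\varphi(u)$ in $L^1$.

For every continuous $g$ on $[0,1]^2$, it follows that
$$\int g\,d\mu(m_n)=\int_0^1g(u,\varphi_n(u))\,du+o(1)\longrightarrow\int_0^1g(u,\varphi(u))\,du\quad\text{in }L^1 .$$
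Thus $\mu(m_n)\to\Phi(\mathcal E)$ in probability. A limit of permutons is a permuton, so almost surely $\varphi$ preserves Lebesgue measure. The map $\Phi$ is measurable because $F$ is Borel.

**The dual walk.** Write $w(m_n^*)=(x^*_n,y^*_n)$. This sequence is tight by (C), since $m^*_n$ is uniform. Lemma 1(c) says that
$$x^*_n(\varphi_n(u))=\ell^u_n(1)-(2N)^{-1/2}.$$
Tightness gives equicontinuity in probability. Together with Proposition 5 and $\varphi_n(u)\to\varphi(u)$, this shows that for each $u\in(0,1)$,
$$x^*_n(\varphi(u))\to\ell^u_1\quad\text{in probability.}\tag{10}$$
Since $\varphi$ preserves Lebesgue measure, as $n,n'\to\infty$,
$$\mathbf E\int_0^1 1\wedge|x^*_n(v)-x^*_{n'}(v)|\,dv=\int_0^1\mathbf E\big[1\wedge|x^*_n(\varphi(u))-x^*_{n'}(\varphi(u))|\big]\,du\to0 .$$

On a compact subset of $C[0,1]$, this integral metric is uniformly equivalent to the uniform metric. So the tight sequence $x^*_n$ is Cauchy in probability in $C[0,1]$. By (10) and Fubini's theorem, its limit $x^*$ satisfies (3). Any continuous solution of (3) has the primitive
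$$\int_0^vx^*(t)\,dt=\int_0^1\mathbf 1\{\varphi(u)\le v\}\,\ell^u_1\,du .$$
So the solution is unique and is a measurable function of $\mathcal E$. Hence $\rho(\mathcal E)$ is well defined and $x^*_n\to\rho(\mathcal E)$.

By (1), the sequence $m_n^{**}$ satisfies (∗) with limit $s\mathcal E$, and the first coordinate of $w(m_n^{***})$ is $y^*_n(1-\cdot)$. Applying what we just proved to $m_n^{**}$ gives $y^*_n(1-\cdot)\to\rho(s\mathcal E)$. This completes the proof of (9).

**The identities.** Since $m^*_n$ is uniform, (9) shows that $r(\mathcal E)$ has the law of $\mathcal E$, and that $m^*_n$ satisfies (∗) with limit $r(\mathcal E)$. Apply (9) to $m^*_n$ and use (1). Almost surely, with limits in probability,
$$r(r(\mathcal E))=\lim w(m_n^{**})=s(\mathcal E),\qquad \Phi(r(\mathcal E))=\lim\mu(m_n^*)=R(\Phi(\mathcal E)).$$
Finally, $r^4=s^2=\mathrm{Id}$ almost everywhere. ∎

## 7. Two complements

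**All four duals, with marked trajectories.** The extended statement [BM, Theorem 5.7] also follows. Let $m_n^{(j)}$, $j\in\mathbb Z/4\mathbb Z$, be the iterated duals of $m_n$. Given $m_n$, sample independent points $(u^0_{n,k},u^1_{n,k})_{k\ge1}$ from $\mu(m_n)$, and put $u^{j+2}_{n,k}=1-u^j_{n,k}$.

Form four blocks. Block $j$ has the input $I^j_n=(w(m^{(j)}_n),(u^j_{n,k})_k)$ and three outputs:

- the permuton $\mu(m_n^{(j)})$;
- the rescaled coalescent walks and local times of $m_n^{(j)}$, started at the points $u^j_{n,k}$;
- the next input $I^{j+1}_n$.

By (1), the four blocks have the same law. In the coupling (∗), we may take $u^0_{n,k}=u_k$, with the $u_k$ independent, uniform, and independent of all the maps. Then $|u^1_{n,k}-\varphi_n(u_k)|\le1/n$. By Sections 5 and 6 and Fubini's theorem, block $0$ converges in probability. Its limit has input $(\mathcal E,(u_k)_k)$ and outputs
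$$\Phi(\mathcal E),\qquad(z^{u_k},\ell^{u_k})_k,\qquad\big(r(\mathcal E),(\varphi_{\mathcal E}(u_k))_k\big).$$

Hence the four blocks are jointly tight. In any subsequential limit, the outputs of each block are these same measurable functions of its input. The input of block $0$ therefore determines everything, which proves joint convergence in law. The relation $u^2_{n,k}=1-u^0_{n,k}$ passes to the limit and gives $\varphi_{r(\mathcal E)}(\varphi_{\mathcal E}(u))=1-u$ for almost every $u$.

**Normalization of the local time.** Our $\ell$ is one half of the occupation density $\lim_{\varepsilon\to0}(2\varepsilon)^{-1}\operatorname{Leb}\{v\le t:|z_v|<\varepsilon\}$. The arXiv text of [BM] uses the occupation density itself in the formula for $r$, but the factor $1/2$ is needed. An aperiodic centered walk of variance $2$ has asymptotically $\sqrt{n/\pi}$ zeros on average in $n$ steps. Divided by $\sqrt{2n}$, this is half of $\sqrt{2/\pi}$, the mean occupation density at time $1$. Only this constant is affected.
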